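\documentclass[a4paper,12pt]{article}
\usepackage[sort&compress]{natbib}
\bibpunct{(}{)}{;}{a}{}{,}
\usepackage{amsthm,amsmath,amssymb,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{cond}{Condition}

\newcommand{\E}{\mathsf{E}}
\newcommand{\prob}{\mathsf{P}}
\newcommand{\nm}{\mathsf{N}}
\newcommand{\unif}{\mathsf{Unif}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\tv}{d_{\mathrm{TV}}}
\newcommand{\eps}{\varepsilon}

\title{The copula martingale posterior is consistent\\ but not calibrated}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Gaussian copula recursion is a fast nonparametric estimator of a distribution and a standard engine for martingale posteriors. Its existing consistency theory excludes the default weights, ties the tails of the true density to the initial guess, and gives neither rates nor coverage. We treat all three questions, for any fixed bandwidth and any weights asymptotic to $a/n$. On the real line, the estimator and its martingale posterior are strongly consistent in Kolmogorov distance at every continuous distribution with a moment of some positive order. This cannot be improved to total variation, where consistency fails for a generic density. There is no polynomial contraction rate unless the truth is infinitely differentiable. Finally, whatever the true distribution, the frequentist coverage of the posterior credible bands tends to zero.
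\end{abstract}

\section{Introduction}

Predictive distributions can be updated directly, without a prior or a posterior computation. A prominent nonparametric rule of this kind, due to \citet{hmw}, processes real observations $Y_1,Y_2,\ldots$ by
\begin{equation}\label{eq:rec}
P_n(y)=(1-w_n)\,P_{n-1}(y)+w_n\,H_\rho\{P_{n-1}(y),P_{n-1}(Y_n)\},\qquad n\ge1.
\end{equation}
Here $P_0$ is an initial distribution function, the $w_n$ are weights, and $H_\rho$ is the conditional distribution function of the Gaussian copula with correlation $\rho$. We suppose that the data are independent with common distribution $P^\star$, and ask how well $P_n$ estimates it.

The same rule can also be used to quantify uncertainty. \citet{fhw} continue the recursion past the observed sample, drawing each new observation from the current predictive, and call the law of the limit the \emph{martingale posterior}. The method needs no Markov chain Monte Carlo and is in active use; see \citet{liwade} for a recent example. Since it is not derived from Bayes's formula, the frequentist theory of Bayesian nonparametrics does not apply. Three basic questions arise. Is this posterior consistent? How fast does it contract? Do its credible sets cover the truth?

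Answers are available for some other predictive rules. The Bayesian bootstrap has asymptotically correct credible bands \citep{lo}. \citet{fy1,fy2} give asymptotic results for a quantile recursion and for parametric recursions, and \citet{lyf} prove consistency of recursive moment updates. \citet{frazier} study concentration and calibration for predictive Bayesian inference in general.

For \eqref{eq:rec} itself, the results known to us are the consistency theorems for $P_n$ in \citet{hmw} and \citet{fhw}. Both take $w_n=a/(n+1)$ with $a$ below a threshold, and both require a true density whose tails are controlled by $P_0$. The default weights of \citet{fhw}, namely $w_n=(2-1/n)/(n+1)$, are not covered. To our knowledge, all three questions are open for these weights.

We answer them by developing the device on which \citet{dm} base their analysis of a different algorithm, predictive recursion: with harmonic weights, a recursion by convex combinations can lose mass only polynomially fast. Section~\ref{S:back} explains the device. Section~\ref{S:results} proves consistency of $P_n$, shows that the mode of convergence cannot be strengthened, and bounds the rate from both sides. Section~\ref{S:mp} transfers these results to the martingale posterior and shows that its credible bands have limiting coverage zero. Section~\ref{S:concl} lists what remains open. Proofs are in the Appendix.

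\section{Background on the copula recursion}\label{S:back}

Let $\Phi$ and $\varphi$ be the standard normal distribution function and density. Fix a bandwidth $\rho\in(0,1)$, put $s=(1-\rho^2)^{1/2}$, and define
\[
H_\rho(u,v)=\Phi\Bigl\{\frac{\Phi^{-1}(u)-\rho\,\Phi^{-1}(v)}{s}\Bigr\},\qquad
c(u,v)=\frac{\partial H_\rho}{\partial u}(u,v),\qquad u,v\in(0,1).
\]
We usually write $H$ for $H_\rho$. This function increases in $u$, decreases in $v$, and satisfies $\int_0^1H(u,v)\,dv=u$. We take $P_0=\Phi$ throughout. Any other continuous, strictly increasing $P_0$ reduces to this case on replacing $Y_i$ by $\Phi^{-1}\{P_0(Y_i)\}$. The density of $P_n$ obeys
\begin{equation}\label{eq:dens}
p_n(y)=p_{n-1}(y)\,\bigl[1-w_n+w_n\,c\{P_{n-1}(y),P_{n-1}(Y_n)\}\bigr].
\end{equation}

The recursion is a relative of the predictive recursion of \citet{nqz}, and the two have been analyzed in similar ways. Following \citet{mt}, one shows that the Kullback--Leibler divergence from the truth is an almost supermartingale in the sense of \citet{rs}. The difficulty is the second-order remainder, which is large where the estimate is small. \citet{dm} control it, without any uniform bound on ratios of kernels, by a deterministic lower bound on the iterates. The same bound is used by \citet{hmw}. In the present notation it reads
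\begin{equation}\label{eq:floor}
p_n\ \ge\ p_m\prod_{i=m+1}^n(1-w_i),\qquad 0\le m\le n.
\end{equation}
With $m=0$ and $w_i\sim a/i$, the product is about $n^{-a}$. The remainders are then summable when $a$ is small. This explains the restriction $a<2/9$ in \citet{dm}. It also explains the restriction $a<2/5$ under which \citet{fhw} give Hellinger consistency, assuming that $P^\star$ has a density $p^\star$ with $p^\star/p_0$ bounded.

We use \eqref{eq:floor} in two further ways. First, between times $m$ and $2m$ it costs only a constant, whatever the value of $a$. Over such a block the data repair an underestimated tail, because $H(u,u)$ is much larger than $u$ for small $u$. The repair accumulates over successive blocks and erases the initial polynomial loss. Second, the same product, with $w_i\rho^k$ in place of $w_i$, governs the $k$th Hermite component of the estimation error. For large $k$ it shows that old sampling noise is barely forgotten, and this is what destroys coverage.

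\section{New consistency results}\label{S:results}

\subsection{Conditions}

\begin{cond}\label{c:w}
The weights satisfy $w_i\in(0,1)$ and $i\,w_i\to a$ for some $a\in(0,\infty)$.
\end{cond}

\begin{cond}\label{c:m}
There is a $\delta>0$ such that $\int|y|^\delta\,P^\star(dy)<\infty$.
\end{cond}

Condition~\ref{c:w} puts no upper bound on $a$, so it includes the default weights, for which $a=2$. Condition~\ref{c:m} does not require a density, let alone a finite Kullback--Leibler divergence from $P_0$. For example, it allows Cauchy data with a normal initial guess.

\subsection{Main results}

Write $\|\cdot\|$ for the supremum norm, and let $D_n=\|P_n-P^\star\|$ be the Kolmogorov distance between the distribution functions. Since $P_n$ is continuous, $D_n\to0$ is possible only if $P^\star$ is continuous. This necessary condition is also sufficient.

\begin{thm}\label{t:cons}
Under Conditions~\ref{c:w}--\ref{c:m}, if $P^\star$ is continuous, then $D_n\to0$ almost surely. If $P^\star$ is H\"older continuous, for instance if it has a bounded density, then there is a constant $C$ such that, almost surely, $D_n\le C(\log\log n)^{-1/2}$ for all large $n$.
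\end{thm}
\begin{proof}
See Appendix~\ref{A:cons}.
\end{proof}

The proof follows the law $\mu_n$ of the normal score $\Phi^{-1}\{P_n(Y)\}$ of a fresh observation $Y\sim P^\star$. Consistency means that $\mu_n\to\nm(0,1)$. On this scale the mean update turns out to be a gradient step for the energy
\[
\frac12\sum_{k\ge1}\frac{\rho^k}{k}\Bigl(\int h_k\,d\mu\Bigr)^2,
\]
where the $h_k$ are the orthonormal Hermite polynomials. Thus the mean dynamics are a maximum mean discrepancy flow in the sense of \citet{arbel}. The tail bound obtained from \eqref{eq:floor} makes a trimmed version of the energy an almost supermartingale. The flow can also be stationary at discrete distributions, and we exclude these with a second almost supermartingale, a Kullback--Leibler divergence on a finite partition.

The discrete stationary points have real consequences. Let $\tv\in[0,1]$ denote total variation distance.

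\begin{thm}\label{t:tv}
Assume Condition~\ref{c:w}.
\begin{itemize}
\item[(a)] If $P^\star$ satisfies Condition~\ref{c:m} and has an atom, however small, then $\limsup_n\tv(P_n,P^\star)=1$ almost surely.
\item[(b)] In the space of probability densities on $[0,1]$ with the $L_1$ metric, there is a dense $G_\delta$ set of $p^\star$ for which $\limsup_n\tv(P_n,P^\star)=1$ almost surely.
\end{itemize}
\end{thm}
\begin{proof}
See Appendix~\ref{A:tv}.
\end{proof}

Hence Theorem~\ref{t:cons} is false in total variation or Hellinger distance, even for compactly supported densities. This does not contradict the earlier results, whose hypotheses exclude a generic density on $[0,1]$.

The rate in Theorem~\ref{t:cons} is very slow. The next result shows that slow convergence is a property of the algorithm.

\begin{thm}\label{t:rate}
Assume Conditions~\ref{c:w}--\ref{c:m}. Suppose that $P^\star$ is continuous but is not infinitely differentiable on $\{y:0<P^\star(y)<1\}$.
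\begin{itemize}
\item[(a)] For every $\gamma>0$ there is a nonrandom subsequence along which $n^\gamma D_n\to\infty$ almost surely.
\item[(b)] Almost surely, $\sum_nD_n/n=\infty$. In particular, for every $\gamma>1$, we have $D_n>(\log n)^{-\gamma}$ infinitely often.
\end{itemize}
\end{thm}
\begin{proof}
See Appendix~\ref{A:rate}.
\end{proof}

For comparison, the empirical distribution function attains the rate $n^{-1/2}$ with no smoothness at all.

\section{Application: Martingale posteriors}\label{S:mp}

\subsection{Background}

Given $Y_1,\ldots,Y_n$, predictive resampling draws $\tilde Y_N\sim P_{N-1}$ for $N=n+1,n+2,\ldots$ and feeds each draw into \eqref{eq:rec}. The resulting predictives form a martingale and converge weakly, almost surely, to a random distribution $P_\infty$ \citep{bpr,fhw}. The martingale posterior $\Pi_n$ is the conditional law of $P_\infty$ given the data. Its mean is $P_n$.

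For $\alpha\in(0,1)$, let $r_{n,\alpha}$ be the $1-\alpha$ quantile of $\|P-P_n\|$ under $P\sim\Pi_n$. The corresponding credible band is
\[
\mathcal C_n=\{P:\|P-P_n\|\le\Lambda\,r_{n,\alpha}\},
\]
where we allow any fixed inflation factor $\Lambda\ge1$.

\subsection{Theoretical results}

The posterior spread is always at most of parametric order.

\begin{lem}\label{l:spread}
Under Condition~\ref{c:w}, $\int\|P-P_n\|\,\Pi_n(dP)\le Cn^{-1/2}$, where $C$ depends only on the weights.
\end{lem}
\begin{proof}
See Appendix~\ref{A:spread}.
\end{proof}

\begin{cor}\label{cor:post}
Assume Conditions~\ref{c:w}--\ref{c:m} and let $P^\star$ be continuous. Then $\Pi_n(\|P-P^\star\|>\eps)\to0$ almost surely for every $\eps>0$. If $P^\star$ is H\"older continuous, then $\eps$ can be replaced by $C(\log\log n)^{-1/2}$ for a suitable $C$. If $P^\star$ is as in Theorem~\ref{t:rate}, then for every $\gamma>0$ we have $\Pi_n(\|P-P^\star\|\le n^{-\gamma})\to0$ almost surely along a nonrandom subsequence.
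\end{cor}
\begin{proof}
By Lemma~\ref{l:spread} and Markov's inequality, $\Pi_n(\|P-P_n\|>\eps_n)\to0$ whenever $n^{1/2}\eps_n\to\infty$. Combine this with Theorems~\ref{t:cons} and \ref{t:rate}(a). For the last claim it suffices to take $\gamma<1/2$.
\end{proof}

One might hope that the credible bands are valid at least for very smooth truths, or when the initial guess is exactly right. They are not.

\begin{thm}\label{t:cover}
Under Condition~\ref{c:w}, for every $M<\infty$,
\[
\sup_{P^\star}\ \prob\bigl(n^{1/2}D_n\le M\bigr)\to0,
\]
where the supremum is over all distributions on $\RR$. Consequently, for every $\alpha$ and $\Lambda$, we have $\sup_{P^\star}\prob(P^\star\in\mathcal C_n)\to0$.
\end{thm}
\begin{proof}
See Appendix~\ref{A:cover}.
\end{proof}

It is classical that a scalar stochastic approximation with steps $a/n$ loses the $n^{-1/2}$ rate when $a$ times the slope of its mean field is below $1/2$ \citep{chung}. Here the slopes are $\rho^k$, $k\ge1$, so no $a$ is large enough. The work lies in justifying the linearization, since the error is typically far larger than $n^{-1/2}$. We do so by arguing backward in time from the event whose probability is to be bounded.

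The negative results carry over to every dimension. The multivariate update of \citet{fhw} replaces $c$ in \eqref{eq:dens} by a product of copula densities, evaluated at the successive conditional distribution functions. Integrating out all coordinates but the first returns \eqref{eq:dens}. Therefore all of our results apply to the first marginal. Also, by a union bound, Theorems~\ref{t:cons}, \ref{t:rate}(a) and \ref{t:cover} remain true if $\rho$ is chosen from a fixed finite grid by any data-dependent rule.

\section{Conclusion}\label{S:concl}

With the default weights and any fixed bandwidth, the univariate copula martingale posterior is consistent under almost no assumptions. It has no polynomial contraction rate at finitely smooth truths, and its credible bands have limiting coverage zero at every truth. The harmonic weights account for both sides of this picture: they keep the estimate from losing mass quickly, and they also keep it from losing its errors quickly.

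Several questions are not settled here. We have not proved consistency of the full joint distribution in higher dimensions, or Hellinger consistency for the default weights when $p^\star/p_0$ is bounded. The upper and lower bounds on the rate do not match. Theorem~\ref{t:cover} concerns simultaneous bands for one ordering of the data, so it does not cover intervals for a single functional or averages over permutations. Finally, a repair of the method must leave the setting of that theorem, for example by letting $\rho$ tend to one or by using larger weights. Whether either change restores coverage deserves study.

\appendix
\section{Proofs}

\subsection{Preliminaries}\label{A:prelim}

Below, $C$ and $\kappa$ denote large and small positive constants that may change from line to line. They are nonrandom unless stated otherwise. By Condition~\ref{c:w}, $\kappa/i\le w_i\le-\log(1-w_i)\le C/i$ for all $i$. So the product in \eqref{eq:floor} is at least $\kappa n^{-C}$ in general, and at least $\kappa$ when $n\le2m$.

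Let $Q$ be the quantile function of $P^\star$. Write $Y_i=Q(U_i)$ with $U_i$ independent $\unif(0,1)$, and let $\A_n=\sigma(U_1,\ldots,U_n)$. For $x\in(0,1)$ put
\[
G_n(x)=P_n\{Q(x)\},\qquad z_n(x)=\Phi^{-1}\{G_n(x)\},\qquad \bar x=\min(x,1-x).
\]
The functions $G_n$ and $z_n$ are nondecreasing, and
\begin{equation}\label{eq:G}
G_n(x)=(1-w_n)G_{n-1}(x)+w_nH\{G_{n-1}(x),G_{n-1}(U_n)\}.
\end{equation}
The measure $\mu_n$ is the image of $\unif(0,1)$ under $z_n$. The map $\Phi^{-1}\circ P_n$ is an increasing bijection of $\RR$ that sends $P^\star$ to $\mu_n$ and $P_n$ to $\nm(0,1)$. Hence the Kolmogorov and total variation distances between $P^\star$ and $P_n$ equal those between $\mu_n$ and $\nm(0,1)$. Set $\beta=\rho/(1+\rho)$.

\begin{lem}\label{l:tail}
Assume Conditions~\ref{c:w}--\ref{c:m} and let $\theta\in(0,\beta)$. There are constants $\eta>0$ and $C$ such that, almost surely, for all large $n$,
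\begin{equation}\label{eq:tail}
\exp\{\theta z_n(x)^2\}\le C/\bar x\qquad\text{whenever }\bar x\ge n^{-\eta}.
\end{equation}
\end{lem}

\begin{proof}
Put $\lambda=1-2\theta$. We have $H(u,u)=\Phi\{(1-2\beta)^{1/2}\Phi^{-1}(u)\}$ and $\lambda>1-2\beta$, so $H(u,u)\ge\kappa u^\lambda$ on $(0,1)$. By the Dvoretzky--Kiefer--Wolfowitz inequality and the Borel--Cantelli lemma, almost surely, for all large $m$ and all $x\ge m^{-1/3}$, at least $mx/2$ indices $i\in(m,2m]$ have $U_i\le x$. For each such $i$, monotonicity and \eqref{eq:floor} give
\[
H\{G_{i-1}(x),G_{i-1}(U_i)\}\ge H\{G_{i-1}(x),G_{i-1}(x)\}\ge\kappa\,G_m(x)^\lambda.
\]
When \eqref{eq:G} is unrolled, this term enters $G_{2m}(x)$ with coefficient $w_i\prod_{l=i+1}^{2m}(1-w_l)\ge\kappa/m$. Therefore $G_{2m}(x)\ge\kappa xG_m(x)^\lambda$. In terms of $L_m=-\log G_m(x)$,
\[
L_{2m}\le C+\log(1/x)+\lambda L_m.
\]
Let $\eta<1/6$, $x\ge n^{-\eta}$ and $2^j\le n<2^{j+1}$. Iterate the last inequality from time $2^{\lceil j/2\rceil}$ to time $2^j$, and use \eqref{eq:floor} before and after this range. For large $n$ this yields
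\[
L_n\le C+\frac{\log(1/x)}{2\theta}+\lambda^{\lfloor j/2\rfloor}(L_0+C\log n).
\]
By Condition~\ref{c:m} and Markov's inequality, $Q(x)\ge-Cx^{-1/\delta}$, so $L_0\le Cx^{-2/\delta}\le Cn^{2\eta/\delta}$. The factor $\lambda^{\lfloor j/2\rfloor}$ decays like a negative power of $n$, so the last term is at most one if $\eta$ is small and $n$ is large. When $z_n(x)\le0$ we have $z_n(x)^2/2\le L_n$, which gives \eqref{eq:tail}. The case $z_n(x)>0$ is symmetric, since $H(1-u,1-v)=1-H(u,v)$.
\end{proof}

Next we define the energy. Mehler's formula states that
\[
c\{\Phi(z),\Phi(z')\}=\sum_{k\ge0}\rho^kh_k(z)h_k(z'),
\]
and the left side equals $s^{-1}e^{\beta z^2}$ when $z'=z$. Put
\[
W(z,z')=\sum_{k\ge1}\frac{\rho^k}{k}h_k(z)h_k(z'),\qquad
g(z,z')=\frac{\Phi\{(z-\rho z')/s\}-\Phi(z)}{\varphi(z)}.
\]
Recall that $h_k'=k^{1/2}h_{k-1}$ and $(h_{k-1}\varphi)'=-k^{1/2}h_k\varphi$. Integrating Mehler's formula against $\varphi$ over $(-\infty,z]$ gives
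\begin{equation}\label{eq:grad}
g=-\partial W/\partial z.
\end{equation}
The termwise operations are justified by Cram\'er's inequality, $\sup_k|h_k(z)|\le Ce^{z^2/4}$.

By Cauchy--Schwarz, both series are dominated by $s^{-1}e^{\beta(z^2+z'^2)/2}$. So, for any measure $\mu$ that integrates $e^{\beta z^2/2}$,
\begin{equation}\label{eq:series}
\iint c\{\Phi(z),\Phi(z')\}\,d\mu\,d\mu=\sum_{k\ge0}\rho^k\mu(h_k)^2,\qquad
\iint W\,d\mu\,d\mu=\sum_{k\ge1}\frac{\rho^k}{k}\mu(h_k)^2,
\end{equation}
where $\mu(h)=\int h\,d\mu$. For a probability measure, these are at least $1$ and $0$, respectively. Equality in either one forces $\mu=\nm(0,1)$, because the normal law is determined by its moments.

We also need a bound on $g$. With $r=(|z|-\rho|z'|)_+/s$, the normal tail bound gives $|g|\le C+Ce^{(z^2-r^2)/2}$. Since $|z|\le sr+\rho|z'|$, Cauchy--Schwarz gives $z^2\le\{s^2+\rho^2/(2B)\}(r^2+2Bz'^2)$ for $B\in(0,\beta]$. Hence
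\begin{equation}\label{eq:gbound}
|g(z,z')|\le Ce^{Az^2+Bz'^2},\qquad 2A=1-\{s^2+\rho^2/(2B)\}^{-1}>0.
\end{equation}
At $B=\beta$ the term in braces is $1+\rho(1-\rho)/2$, so $2A<\rho/2<\beta$. By continuity we can, and do, fix $B$ and $\theta$ with
\[
\max(2A,\,B,\,\beta/2)<\theta<\beta.
\]

Let $\Omega_n\in\A_n$ be the event that \eqref{eq:tail} holds at time $n$. On this event,
\begin{equation}\label{eq:dom}
|W\{z_n(x),z_n(x')\}|\le C(\bar x\,\bar x')^{-\beta/(2\theta)}\qquad\text{for }\bar x,\bar x'\ge n^{-\eta},
\end{equation}
and the right side is integrable over the unit square. By Helly's theorem, almost surely, every subsequence of $(z_n)$ has a further subsequence that converges pointwise. We call such a limit $z_\infty$ a \emph{cluster point}. It is nondecreasing and satisfies the inequality in \eqref{eq:tail} for every $x$, so \eqref{eq:series} applies to its law. Its energy is $\frac12\iint W\{z_\infty(x),z_\infty(x')\}\,dx\,dx'$.

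For a small $\eps\in(0,\eta)$, let $I_n=\{x:\bar x\ge n^{-\eps}\}$, and define
\[
\En_n=\frac12\iint_{I_n^2}W\{z_n(x),z_n(x')\}\,dx\,dx',\qquad
V_n(x)=\int_0^1g\{z_n(x),z_n(x')\}\,dx'.
\]

\begin{lem}\label{l:energy}
Assume Conditions~\ref{c:w}--\ref{c:m}. If $\eps$ is small enough, the following hold almost surely.
\begin{itemize}
\item[(a)] For all large $i$, $\sup_{n\ge i}\En_n\le\En_i+i^{-\kappa}$.
\item[(b)] All cluster points have the same energy.
\item[(c)] Some cluster point satisfies $\int_0^1g\{z_\infty(x),z_\infty(x')\}\,dx'=0$ for almost every $x$.
\end{itemize}
\end{lem}

\begin{proof}
Split $V_n=V_n^{\rm in}+V_n^{\rm out}$ according to whether or not $x'\in I_n$. On $\Omega_n$, for $x\in I_n$, we have $z_n(x)^2\le C+(\eps/\theta)\log n$. Thus
\begin{equation}\label{eq:gcrude}
\sup_{z'}|g\{z_n(x),z'\}|\le1/\varphi\{z_n(x)\}\le Cn^{\eps/(2\theta)}.
\end{equation}
Use \eqref{eq:gbound} and \eqref{eq:tail} where $n^{-\eta}\le\bar x'<n^{-\eps}$, and \eqref{eq:gcrude} where $\bar x'<n^{-\eta}$. This gives
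\[
|V_n^{\rm out}(x)|\le C\bar x^{-A/\theta}n^{-\eps(1-B/\theta)}+Cn^{\eps/(2\theta)-\eta},\qquad x\in I_n.
\]
Since $2A<\theta$ and $B<\theta$, it follows that $\int_{I_n}(V_n^{\rm out})^2\le Cn^{-\kappa}$ for small $\eps$.

By \eqref{eq:grad}, the second derivatives of $(u,v)\mapsto W\{\Phi^{-1}(u),\Phi^{-1}(v)\}$ at $(\Phi(z),\Phi(z'))$ are bounded by $Ce^{C(z^2+z'^2)}$. For small $\eps$ this is at most $Cn^{1/4}$ when $z^2,z'^2\le C+(\eps/\theta)\log n$. By \eqref{eq:G},
\[
G_n(x)-G_{n-1}(x)=w_n\,\varphi\{z_{n-1}(x)\}\,g\{z_{n-1}(x),z_{n-1}(U_n)\},
\]
which is at most $w_n$ in absolute value. On $\Omega_{n-1}\cap\Omega_n$, Taylor's theorem in $(u,v)$, the symmetry of $W$, and \eqref{eq:grad} therefore give
\[
\En_n-\En_{n-1}=-w_n\Gamma_n+O(w_n^2n^{1/4})+\frac12\iint_{I_n^2\setminus I_{n-1}^2}W\{z_n(x),z_n(x')\}\,dx\,dx',
\]
where
\[
\Gamma_n=\int_{I_{n-1}}V^{\rm in}_{n-1}(x)\,g\{z_{n-1}(x),z_{n-1}(U_n)\}\,dx.
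\]
On $\Omega_{n-1}$ we have $|\Gamma_n|\le Cn^{1/4}$ by \eqref{eq:gcrude}, and
\[
\E(\Gamma_n\mid\A_{n-1})=\int_{I_{n-1}}V_{n-1}^{\rm in}V_{n-1}\ \ge\ \frac12\int_{I_{n-1}}V_{n-1}^2-Cn^{-\kappa}.
\]

The martingale differences $d_n=w_n\{\Gamma_n-\E(\Gamma_n\mid\A_{n-1})\}1_{\Omega_{n-1}}$ are $O(n^{-3/4})$. So $\sum n^{1/8}d_n$ converges almost surely, and summation by parts gives $\sum_{n>i}d_n=O(i^{-1/8})$. The sets $I_n^2\setminus I_{n-1}^2$ are disjoint, so by \eqref{eq:dom} the corresponding integrals have absolute sum $O(i^{-\kappa})$ over $n>i$. Altogether, almost surely, for all large $n$,
\[
\En_n\le\En_{n-1}-\frac{w_n}{2}\int_{I_{n-1}}V_{n-1}^2+b_n,
\]
where $\sum b_n$ converges and $\sum_{n>i}b_n=O(i^{-\kappa})$. This proves (a), after decreasing $\kappa$.

The sequence $\En_n$ is bounded, by \eqref{eq:dom}. So the last display also shows that $\En_n$ converges and that $\sum_nw_{n+1}\int_{I_n}V_n^2<\infty$. By dominated convergence, the energy of every cluster point equals $\lim\En_n$, which is (b). Since $\sum w_n=\infty$, we have $\int_{I_n}V_n^2\to0$ along some subsequence. Take a cluster point of that subsequence. Bounded convergence in $x'$ and Fatou's lemma in $x$ give (c).
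\end{proof}

\subsection{Proof of Theorem~\ref{t:cons}}\label{A:cons}

Fix $q\in(0,1/2)$ and an integer $N$. Put $\ell=(1-2q)/N$ and $x_j=q+j\ell$. As $P^\star$ is continuous, $Q$ is strictly increasing, so $\Delta_{n,j}=G_n(x_j)-G_n(x_{j-1})$ is positive. Define
\[
K_n=-\ell\sum_{j=1}^N\log\Delta_{n,j}\ge0,\qquad
T_q(G)=\int_q^{1-q}\!\!\int_0^1\bigl[c\{G(x),G(x')\}-1\bigr]\,dx'\,dx.
\]
By \eqref{eq:G}, $\Delta_{n,j}=\Delta_{n-1,j}(1+w_n\chi_{n,j})$, where $\chi_{n,j}$ is the average of $c\{u,G_{n-1}(U_n)\}-1$ over $u\in[G_{n-1}(x_{j-1}),G_{n-1}(x_j)]$.

Suppose that $\Omega_{n-1}$ holds and $(n-1)^{-\eta}\le q$. Then all these $u$ satisfy $\exp\{\theta\Phi^{-1}(u)^2\}\le C/q$. For such $u$ and every $v$, both $|c(u,v)-1|$ and $|\partial c(u,v)/\partial u|$ are at most $C_q=Cq^{-C}$. Consequently $\chi_n=\ell\sum_j\chi_{n,j}$ satisfies $|\chi_n|\le C_q$ and
\[
|\E(\chi_n\mid\A_{n-1})-T_q(G_{n-1})|\le\sum_j\ell\,C_q\Delta_{n-1,j}\le C_q/N.
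\]
Now use $-\log(1+y)\le-y+y^2$ for $y\ge-1/2$, together with $K_n\ge0$. If $m$ is large, $m^{-\eta}\le q$, and $\Omega_i$ holds for all $i\ge m$, then
\begin{equation}\label{eq:KL}
\sum_{i=m+1}^nw_i\{T_q(G_{i-1})-C_q/N\}\le K_m+CC_q^2/m-\sum_{i=m+1}^nw_i\{\chi_i-\E(\chi_i\mid\A_{i-1})\}1_{\Omega_{i-1}}.
\end{equation}

\emph{Consistency.} The martingale in \eqref{eq:KL} is bounded in $L_2$, so it converges. Since $\sum w_i=\infty$ and $N$ is arbitrary, $\liminf_nT_q(G_n)\le0$ almost surely for every rational $q$. Choose $n_j\to\infty$ with $T_{1/j}(G_{n_j})\le1/j$, and take a cluster point $z_\infty$ of this subsequence. Fatou's lemma gives
\[
\iint c\bigl[\Phi\{z_\infty(x)\},\Phi\{z_\infty(x')\}\bigr]\,dx\,dx'\le1.
\]
By \eqref{eq:series}, $z_\infty$ has law $\nm(0,1)$, and so it has energy zero. By Lemma~\ref{l:energy}(b), every cluster point has energy zero, and hence law $\nm(0,1)$. The only nondecreasing function with this law is $\Phi^{-1}$. Thus $P_n\{Q(x)\}\to x=P^\star\{Q(x)\}$ for every $x\in(0,1)$, and monotonicity gives $D_n\to0$.

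\emph{Rate.} Let $P^\star$ be H\"older continuous. For each large integer $m$, apply \eqref{eq:KL} with $n=\lfloor e^m\rfloor$, $N=m$ and $q=m^{-\eps'}$. Here $\eps'\in(0,\eps)$ is small enough that $C_q\le m^{1/8}$ and $q^{-2/\delta}\le m^{1/4}$. H\"older continuity gives $Q(x_j)-Q(x_{j-1})\ge m^{-C}$, and Condition~\ref{c:m} gives $|Q|\le Cq^{-1/\delta}$ on $[q,1-q]$. Together with \eqref{eq:floor}, these imply
\[
K_m\le K_0+C\log m\le C\log m+Cq^{-2/\delta}\le m^{1/2}.
\]
By Azuma's inequality, the martingale in \eqref{eq:KL} exceeds one in absolute value with probability at most $2\exp(-\kappa m^{3/4})$, which is summable in $m$. The weights in \eqref{eq:KL} add up to at least $\kappa m$. So, almost surely, for every large $m$ there is an $i\in[m,e^m]$ with $T_q(G_i)\le Cm^{-1/2}\le q$.

For this $i$, put $a_k=\int_q^{1-q}h_k\{z_i(x)\}\,dx$. By \eqref{eq:series} and $c\ge0$,
\[
\sum_{k\ge1}\rho^ka_k^2\le T_q(G_i)+(1-2q)-(1-2q)^2\le3q.
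\]
So the square $[q,1-q]^2$ contributes at most $3q$ to $\En_i$. By \eqref{eq:dom}, the rest of $I_i^2$ contributes at most $Cq^\kappa$. Taking $m=\lfloor\log n\rfloor$ and using Lemma~\ref{l:energy}(a), we get $\En_n\le(\log n)^{-\kappa}$ for all large $n$.

Let $\mu_n'$ be the image under $z_n$ of the uniform law on $I_n$. Then $\sum_{k\ge1}\rho^k\mu_n'(h_k)^2/k\le3\En_n$ for large $n$. The expansion $e^{\mathrm i\tau z}=e^{-\tau^2/2}\sum_k(\mathrm i\tau)^kh_k(z)/\sqrt{k!}$ and Cauchy--Schwarz give
\[
\Bigl|\int e^{\mathrm i\tau z}\mu_n'(dz)-e^{-\tau^2/2}\Bigr|\le(3\En_n/\rho)^{1/2}\,|\tau|\,e^{\tau^2/(2\rho)}.
\]
Since $\tv(\mu_n,\mu_n')\le2n^{-\eps}$, Esseen's smoothing inequality yields, for every $R>0$,
\[
D_n\le2n^{-\eps}+C\En_n^{1/2}Re^{R^2/(2\rho)}+C/R.
\]
Take $R$ to be a small multiple of $(\log\log n)^{1/2}$. \qed

\subsection{Proof of Theorem~\ref{t:tv}}\label{A:tv}

(a) Let $z_\infty$ be the cluster point in Lemma~\ref{l:energy}(c), and let $\mu$ be its law. Since $P^\star$ has an atom, $Q$ is constant on an interval. So is $z_\infty$, and hence $\mu\ne\nm(0,1)$. The function
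\[
\Psi(z)=\int\Phi\{(z-\rho z')/s\}\,\mu(dz')-\Phi(z)
\]
is real-analytic. It is not identically zero, for otherwise characteristic functions would give $\mu=\nm(0,1)$. By Lemma~\ref{l:energy}(c), $\mu$ is carried by the countable zero set of $\Psi$, so $\tv\{\mu,\nm(0,1)\}=1$. Along the subsequence defining $z_\infty$ we have $\mu_n\to\mu$ weakly. Total variation distance is weakly lower semicontinuous, so $\tv(P_n,P^\star)=\tv\{\mu_n,\nm(0,1)\}\to1$ along that subsequence.

(b) For a distribution $P^\star$ on $[0,1]$, let $\pi_k(P^\star)$ be the probability of the event
\[
\Bigl\{\sup_{n\ge k}\tv(P_n,P^\star)>1-1/k\Bigr\}.
\]
We claim that $\pi_k$ is weakly lower semicontinuous. Indeed, if $P_j^\star\to P^\star$ weakly, then the quantile functions satisfy $Q_j(U_i)\to Q(U_i)$ for all $i$, almost surely. Each $P_n(y)$ is a continuous function of the data, and $\tv$ is jointly weakly lower semicontinuous. The claim follows from Fatou's lemma.

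Hence the set $O_k$ of densities with $\pi_k>1-1/k$ is open in $L_1$. To see that it is dense, fix a density $p$ and $b\in(0,1)$. As $r\to0$, the mixture $(1-b)p+b\,\unif(0,r)$ converges weakly to a distribution with an atom, at which $\pi_k=1$ by (a). So the mixture lies in $O_k$ for small $r$, and it is within $2b$ of $p$ in $L_1$. By Baire's theorem, $\bigcap_kO_k$ is a dense $G_\delta$ set. The displayed events decrease in $k$, so for $p^\star\in\bigcap_kO_k$ their intersection has probability one. \qed

\subsection{Proof of Theorem~\ref{t:rate}}\label{A:rate}

Choose a compact interval $J\subset\{0<P^\star<1\}$ on which $P^\star$ is not infinitely differentiable, and let $\|\cdot\|_k$ be the norm of $C^k(J)$. In this proof, $C$ may be random but is almost surely finite. By Theorem~\ref{t:cons}, there is a compact interval $J'\subset(0,1)$ that contains $P_n(J)$ for all large $n$. On $J'\times[0,1]$, the function $c$ and all its $u$-derivatives are continuous, with value zero at $v=0,1$. Each has bounded variation in $v$, uniformly in $u$. With $\psi_i(u)=c\{u,P_{i-1}(Y_i)\}-1$, equation \eqref{eq:dens} reads
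\begin{equation}\label{eq:logp}
\log p_n=\log\varphi+\sum_{i=1}^n\log(1+w_i\,\psi_i\circ P_{i-1}).
\end{equation}

We first show that, almost surely,
\begin{equation}\label{eq:smooth}
\|P_n\|_k\le n^{o(1)}\qquad\text{for every }k\ge1.
\end{equation}
Theorem~\ref{t:cons} and uniform continuity give $\psi_i\{P_{i-1}(y)\}=c\{P^\star(y),U_i\}-1+o(1)$, uniformly on $J$. By the uniform law of large numbers, $\sum_{i\le n}\{c(u,U_i)-1\}=o(n)$, uniformly on $J'$. Since $w_i=\{a+o(1)\}/i$, summation by parts in \eqref{eq:logp} gives $\|\log p_n\|_0=o(\log n)$. This proves \eqref{eq:smooth} for $k=1$.

For $k\ge1$, the chain rule in \eqref{eq:logp} bounds the derivatives of $\log p_n$ of orders $1,\ldots,k$ on $J$ by
\[
C+C\sum_{i\le n}w_i(1+\|P_{i-1}\|_k)^k.
\]
If \eqref{eq:smooth} holds for $k$, this is $n^{o(1)}$. As $\|p_n\|_0\le n^{o(1)}$, \eqref{eq:smooth} then holds for $k+1$.

(a) Let $\omega_k(f,\ell)$ be the largest absolute $k$th order difference of $f$ within $J$ with step at most $\ell$. If $f$ is continuous and $\omega_k(f,\ell)=O(\ell^{k-1/2})$, then $f\in C^{k-1}(J)$ \citep[Ch.~2]{dl}. So there are a $k$ and a sequence $\ell_j\to0$ with $\omega_k(P^\star,\ell_j)\ge\ell_j^{k-1/2}$. On the other hand, for every $n$,
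\[
\omega_k(P^\star,\ell_j)\le2^kD_n+\ell_j^k\|P_n\|_k.
\]
Take $n_j=\lceil\ell_j^{-k/\gamma}\rceil$. By \eqref{eq:smooth}, $2^kn_j^\gamma D_{n_j}\ge\ell_j^{-1/2}-\ell_j^{-o(1)}\to\infty$.

(b) Put $\bar\psi_i=\E(\psi_i\mid\A_{i-1})$. The conditional law of $P_{i-1}(Y_i)$ is at Kolmogorov distance $D_{i-1}$ from the uniform law. Integration by parts therefore bounds the $C^k(J')$ norm of $\bar\psi_i$ by $CD_{i-1}$. By \eqref{eq:smooth}, the $i$th summand of \eqref{eq:logp} equals
\[
w_i\,\bar\psi_i\circ P_{i-1}+w_i\,(\psi_i-\bar\psi_i)\circ P_{i-1}
\]
up to an error whose $C^k(J)$ norm is at most $i^{-2+o(1)}$. The second terms are martingale differences in the Hilbert space $W^{k+1,2}(J)$, which embeds in $C^k(J)$. Their norms have predictable bounds of size $i^{-1+o(1)}$, so their sum converges almost surely. Hence, for every $k\ge0$,
\[
\|\log p_n\|_k\le C+C\sum_{i\le n}w_iD_{i-1}(1+\|P_{i-1}\|_k)^k.
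\]
On the event $\sum_nD_n/n<\infty$, induction on $k$ gives $\sup_n\|P_n\|_k<\infty$ for all $k$. By the Arzel\`a--Ascoli theorem, the limit $P^\star$ would then be infinitely differentiable on $J$. So this event has probability zero. \qed

\subsection{Proof of Lemma~\ref{l:spread}}\label{A:spread}

Under predictive resampling, the variables $\tilde U_N=P_{N-1}(\tilde Y_N)$ are independent and uniform. So $P_N=M_N\circ P_n$, where $M_n(u)=u$ and
\[
M_N=(1-w_N)M_{N-1}+w_NH(M_{N-1},\tilde U_N),\qquad M_N(0)=0,\quad M_N(1)=1.
\]
Fix a subinterval of $[0,1]$ of length $\ell\ge1/n$, and let $\Delta_N$ be the increment of $M_N$ over it. The increment of $H(M_{N-1},\tilde U_N)$ over the same interval lies in $[0,1]$ and has conditional mean $\Delta_{N-1}$. Thus $\Delta_N$ is a martingale with mean $\ell$. Its differences have conditional second moments at most $w_N^2\Delta_{N-1}$ and fourth moments at most $w_N^4\ell$. In particular, $\E\Delta_N^2\le\ell^2+C\ell/n\le C\ell^2$. Rosenthal's inequality \citep[Theorem~2.12]{hh} gives
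\[
\E(\Delta_N-\ell)^4\le C\,\E\Bigl(\sum_{i>n}w_i^2\Delta_{i-1}\Bigr)^2+C\ell\sum_{i>n}w_i^4\le C\ell^2/n^2.
\]
So the maximum of $|\Delta_N-\ell|$ over the dyadic intervals of length $\ell=2^{-j}$ has expectation at most $C2^{-j/4}n^{-1/2}$. Sum over $j\le\log_2n$, and use monotonicity between the points of the finest grid. This gives $\E\sup_u|M_N(u)-u|\le Cn^{-1/2}$ for every $N$. The map $P\mapsto\|P-P_n\|$ is weakly lower semicontinuous, so Fatou's lemma completes the proof. \qed

\subsection{Proof of Theorem~\ref{t:cover}}\label{A:cover}

Lemma~\ref{l:spread} gives $r_{n,\alpha}\le C\alpha^{-1}n^{-1/2}$, so the second claim follows from the first. No bound below depends on $P^\star$.

Put $e_i(x)=G_i(x)-x$. Since $P^\star\{Q(x)-\}\le x\le P^\star\{Q(x)\}$ and $P_i$ is continuous, $\|e_i\|\le D_i$. By \eqref{eq:G},
\begin{equation}\label{eq:e}
e_i=e_{i-1}+w_i(f_i+\xi_i),
\end{equation}
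where
\[
f_i(x)=\int_0^1\bigl[H\{G_{i-1}(x),G_{i-1}(x')\}-H\{G_{i-1}(x),x'\}\bigr]\,dx',
\]
and $\xi_i(x)$ is $H\{G_{i-1}(x),G_{i-1}(U_i)\}$ minus its conditional mean given $\A_{i-1}$. Because $H(u,\cdot)$ is monotone with values in $[0,1]$, we have $\|f_i\|\le\|e_{i-1}\|$ and $\|\xi_i\|\le1$.

Fix an integer $L\ge2$. Put $m=\lfloor n/L\rfloor$ and $r_n=n^{-1/2}\log^2n$. Let $t$ be a constant, depending on $L$, such that $\sum_{m<i\le n}w_i\le t$ for all large $n$.

\emph{Step 1: going backward in time.} By Azuma's inequality and a union bound, with probability tending to one,
\[
\Bigl|\sum_{i=j+1}^nw_i\xi_i(x)\Bigr|\le n^{-1/2}\log n\qquad\text{for all }m\le j\le n,\quad x\in\{1/n,\ldots,(n-1)/n\}.
\]
As $G_j$ is monotone, $\|e_j\|$ exceeds the maximum of $|e_j|$ over this grid by at most $1/n$. So, on the same event, \eqref{eq:e} gives
\[
\|e_j\|\le\|e_n\|+\sum_{i=j+1}^nw_i\|e_{i-1}\|+2n^{-1/2}\log n,\qquad m\le j\le n.
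\]
Absorb the term $i=j+1$ into the left side and apply the discrete Gr\"onwall inequality. For large $n$, outside an event of probability $o(1)$, we find that
\begin{equation}\label{eq:back}
D_n\le Mn^{-1/2}\quad\text{implies}\quad\max_{m\le j\le n}\|e_j\|\le r_n.
\end{equation}

\emph{Step 2: linearizing the drift.} Define
\[
\K f(x)=-\int_0^1\frac{\partial H}{\partial v}(x,x')f(x')\,dx'.
\]
This is a Markov operator. On the normal scale it moves $z$ to a $\nm(z/\rho,s^2/\rho^2)$ variable. Put $R_i=f_i+\K e_{i-1}$ and $B_n=\{x:|\Phi^{-1}(x)|>(\log n)^{1/4}\}$. We claim that, for large $n$,
\begin{equation}\label{eq:R}
\|e_{i-1}\|\le r_n\quad\text{implies}\quad|R_i|\le r_n\,(n^{-\kappa}+2\cdot1_{B_n}).
\end{equation}
The bound $|R_i|\le2r_n$ is immediate, so take $x\notin B_n$. Put $x_0=n^{-1/10}$ and split the integrals defining $f_i$ and $\K e_{i-1}$ at $x_0$ and $1-x_0$.

On $[x_0/2,1-x_0/2]^2$, the second derivatives of $H$ are at most $Cx_0^{-2}(\log n)^{1/2}\le n^{1/4}$. By the mean value theorem, the middle range contributes at most $2r_n^2n^{1/4}$ to $|R_i(x)|$. By monotonicity, the range $x'<x_0$ contributes at most $r_n\{1-H(u,2x_0)\}$ to each integral, with $u=G_{i-1}(x)$ or $u=x$. In both cases $|\Phi^{-1}(u)|\le2(\log n)^{1/4}$, whereas $\Phi^{-1}(2x_0)\le-\kappa(\log n)^{1/2}$. So $1-H(u,2x_0)\le n^{-\kappa}$. The range $x'>1-x_0$ is symmetric, and \eqref{eq:R} follows.

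Put $A_i=\prod_{l=i+1}^n(I-w_l\K)$. Then \eqref{eq:e} becomes
\begin{equation}\label{eq:duhamel}
e_n=A_me_m+\sum_{i=m+1}^nw_iA_i(R_i+\xi_i).
\end{equation}
Expanding the product shows that $|A_if(1/2)|\le\int|f|\,d\nu$ for $m\le i\le n$, where
\[
\nu=\sum_{j\ge0}\frac{t^j}{j!}\,\K^j(1/2,\cdot)
\]
is a finite measure that does not depend on $n$. On the normal scale, $\K^j(1/2,\cdot)$ is $\nm(0,\rho^{-2j}-1)$. Let $j_n$ be the largest $j$ with $\rho^{-j}\le(\log n)^{1/8}$, so that $j_n$ is of order $\log\log n$. Then
\[
\nu(B_n)\le2e^t\exp\{-\tfrac12(\log n)^{1/4}\}+\sum_{j>j_n}t^j/j!=o(\log^{-2}n).
\]
Hence, when $\max_{m\le j\le n}\|e_j\|\le r_n$, the terms $R_i$ contribute $o(n^{-1/2})$ to \eqref{eq:duhamel} at $x=1/2$.

\emph{Step 3: replacing the noise.} Let $\xi_i^0(x)=H(x,U_i)-x$, which has mean zero. If $\|e_{i-1}\|\le r_n$, the conditional variance of $\xi_i(x)-\xi_i^0(x)$ is at most
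\[
v_n(x)=\int_0^1\ \sup_{|u-x|\le r_n,\ |v-x'|\le r_n}\{H(u,v)-H(x,x')\}^2\,dx'.
\]
We have $v_n\le1$ and $v_n\to0$ pointwise, so $\int v_n^{1/2}\,d\nu\to0$. By Minkowski's inequality and orthogonality of martingale differences,
\[
\sum_{i=m+1}^nw_i\,1\{\|e_{i-1}\|\le r_n\}\,A_i(\xi_i-\xi_i^0)(1/2)
\]
has second moment $o(1/n)$. Put $S_n=\sum_{i=m+1}^nw_iA_i\xi_i^0(1/2)$. This variable is independent of $\A_m$, while $A_me_m(1/2)$ is $\A_m$-measurable. Combining \eqref{eq:back} and \eqref{eq:duhamel}, we obtain
\begin{equation}\label{eq:small}
\prob(D_n\le Mn^{-1/2})\le\sup_{y\in\RR}\prob\{|S_n-y|\le(M+1)n^{-1/2}\}+o(1).
\end{equation}

\emph{Step 4: the noise is not forgotten.} Convolution of normal laws gives $\K H_r(\cdot,v)=H_{\rho r}(\cdot,v)$ for $0\le r<1$, where $H_0(x,v)=x$. So $\K^j\xi_i^0(1/2)=H_{\rho^{j+1}}(1/2,U_i)-1/2$. With $Z_i=\Phi^{-1}(U_i)$, Mehler's formula gives
\[
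\E\{H_r(1/2,U_i)\,h_k(Z_i)\}=r^kb_k,\qquad b_k=\int_{-\infty}^0h_k\varphi=-k^{-1/2}h_{k-1}(0)\varphi(0),\qquad k\ge1.
\]
Note that $b_k\ne0$ for odd $k$. By linearity,
\[
\E\{A_i\xi_i^0(1/2)\,h_k(Z_i)\}=b_k\,\rho^k\prod_{l=i+1}^n(1-w_l\rho^k).
\]
Fix an odd $k$ with $a\rho^k<1/4$. For large $n$ and $m<i\le n$, the product is at least $(i/n)^{1/4}\ge L^{-1/4}$. Since $\E h_k(Z_i)^2=1$, Cauchy--Schwarz gives
\[
\operatorname{Var}(S_n)\ge b_k^2\rho^{2k}L^{-1/2}\sum_{i=m+1}^nw_i^2\ge\kappa L^{1/2}/n,
\]
where $\kappa$ does not depend on $L$. The summands of $S_n$ are independent, centered, and $O(1/n)$ for fixed $L$. By the Berry--Esseen theorem, the right side of \eqref{eq:small} is at most $C(M+1)L^{-1/4}+o(1)$, where $C$ does not depend on $L$. Let $n\to\infty$ and then $L\to\infty$. \qed

\end{document}
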